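\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\bev}{\overline{\mathrm{ev}}}
\newcommand{\bcoev}{\overline{\mathrm{coev}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\coend}{\mathbf{coend}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
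\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}[1]{{}^\ast\!#1}
\newcommand{\act}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\sharp}

\begin{document}

\title{Rigid monoidal categories are self-dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfeiffer proved that finitely semisimple spherical categories are self-dual.
We show that rigidity alone suffices. Every essentially small, additive,
idempotent complete, rigid monoidal category over a commutative ring is the
category of finite comodules of a Hopf algebroid that is isomorphic to its own
finite dual. The dual of the category over the corresponding forgetful functor
is the same category with the reversed tensor product. The pairing of the Hopf
algebroid with itself is non-degenerate for all tensor categories, finite or
not, and it can be made Hermitian precisely if the category is pivotal.
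\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 16T05, 18M05, 18M20, 16S50}

\section{Introduction}

\subsection{Self-dual categories}

A monoidal category can be dualized relative to a monoidal functor. This
construction is due to Majid~\cite{Ma91}. For the forgetful functor of a
finite-dimensional Hopf algebra, it exchanges modules and comodules.

Pfeiffer~\cite{Pf09} found a class of categories that reproduce themselves in
this way. Let $\cC$ be finitely semisimple and spherical, with $\End(\one)$ a
field, and let $\tilde V$ be the sum of its simple objects. He considers the
long forgetful functor $\omega(X)=\Hom(\tilde V,\tilde V\otimes X)$, which goes
back to Hayashi~\cite{Ha99}, and proves three statements: $\cC$ is the comodule
category of the Weak Hopf Algebra (WHA) $H=\coend(\cC,\omega)$; this WHA is
isomorphic to its dual; and $\cC$ is equivalent to its dual over $\omega$.

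Each hypothesis excludes natural examples. Representations of finite groups in
modular characteristic are not semisimple, and those of algebraic groups do not
form finite categories. Tilting modules and vector bundles do not form abelian
categories. By recent work of Lin and Zheng~\cite{LiZh26}, even a complex fusion
category need not be pivotal. Which of the hypotheses does self-duality depend
on?

\subsection{Hopf algebroids and their finite duals}

It depends only on the existence of dual objects, provided that WHAs are
replaced by Hopf algebroids. By a \emph{rigid category} over a commutative ring
$k$, we mean an essentially small, additive, idempotent complete, $k$-linear
monoidal category in which every object has a left-dual and a right-dual. A
module or comodule of a Hopf algebroid $H$ over $R$ is called \emph{finite} if it
is finitely generated projective over $R$ on both sides. The finite right modules
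and comodules form monoidal categories $\cM_H$ and $\cM^H$. The \emph{finite
dual} $H^\circ$ is the bialgebroid of matrix coefficients of $\cM_H$; for a Hopf
algebra over a field, it is the Sweedler dual.

\begin{theorem}
\label{thm_main}
Let $\cC$ be a rigid category over a commutative ring $k$. There are a unital
$k$-algebra $R$ and a strong monoidal functor $\omega$ from $\cC$ to finite
$R$-bimodules such that $H=\coend(\cC,\omega)$ is a Hopf algebroid with bijective
antipode, and the following hold.
\begin{enumerate}
\item $\cC\simeq\cM^H$ as $k$-linear monoidal categories.
\item $H\cong H^\circ$ as bialgebroids.
\item The dual of $\cC$ over $\omega$ is isomorphic to $\cM_H$ and is equivalent
to $\cC^\rev$ as a $k$-linear monoidal category.
\end{enumerate}
\end{theorem}

Here $\cC^\rev$ is $\cC$ with the order of the tensor factors reversed. The
reversal cannot be avoided, even in the spherical case (Remark~\ref{rem_rev}).
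Additivity and idempotent completeness are necessary for (1).

The isomorphism in (2) gives a pairing $\langle-;-\rangle\colon H\otimes H\to R$.
We call a rigid category over a field a \emph{tensor category} if it is abelian
and all its objects have finite length. It is \emph{finite} if it is equivalent
to the category of finite-dimensional modules of a finite-dimensional algebra.
The unit object need not be simple.

\begin{theorem}
\label{thm_tensor}
Let $\cC$ be a tensor category over a field $k$.
\begin{enumerate}
\item The pairing $\langle-;-\rangle$ is non-degenerate.
\item If $\cC$ is finite, then $R$ and $H$ can be chosen finite-dimensional, in
such a way that all finite-dimensional modules and comodules are finite and
$H^\circ=\Hom_R(H,R)$.
\item If $\cC$ is finite and semisimple, and if either $k$ has characteristic
zero or all simple objects have endomorphism algebra $k$, then $H$ can be chosen
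to be a WHA that is isomorphic to its dual WHA.
\end{enumerate}
\end{theorem}

For spherical $\cC$ as above, the WHA in (3) is that of~\cite{Pf09}. Part (3)
fails without semisimplicity, already for representations of finite groups
(Proposition~\ref{prop_nowha}). We do not know whether (1) can be achieved for
all rigid categories.

Although a pivotal structure is not needed for self-duality, the self-duality
detects it. The algebra $R$ comes with an anti-automorphism $\sigma$, and we call
the pairing \emph{Hermitian} if $\langle g;h\rangle=\sigma\langle h;g\rangle$ for
all $g,h\in H$.

\begin{theorem}
\label{thm_pivotal}
A rigid category admits a pivotal structure if and only if it has a universal
object (Definition~\ref{def_universal}) for which the pairing is Hermitian.
\end{theorem}

\subsection{Infinite matrices}

The object $\tilde V$ has two relevant properties: it is isomorphic to its dual,
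and every $\tilde V\otimes X$ is a retract of a finite sum of copies of it. In a
finite tensor category, a suitable projective generator has both. In general,
$\cC$ contains no such generator, and an infinite direct sum does not serve
because its dual is a product.

We therefore work with families of objects and with matrices that are finite in
each row and in each column. Transposition preserves such matrices. Our universal
object is a family in which every object of $\cC$ occurs $\kappa$ times. Its
endomorphism algebra $R$ is very large, and one might expect $H$ to have many
finite modules that do not come from $\cC$. The main step of the proof
(Theorem~\ref{thm_dual}) shows that there are none if the cardinal $\kappa$ has
countable cofinality.

\subsection{Earlier work}

For finite categories, most ingredients are known. The dual of $\cC$ with respect
to its regular module category is $\cC^\rev$, and for fusion categories this has
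been translated into the language of WHAs without using a pivotal
structure~\cite{Os03,ENO05,EtOs04,BaZh25}. Finite tensor categories are module
categories of Hopf algebroids~\cite{BLV11}. B\"ohm and
Szlach\'anyi~\cite{BoSz04b} associate a dual pair of Hopf algebroids with every
depth-$2$ Frobenius $1$-morphism, and a self-dual projective generator is such a
$1$-morphism. Our proof of Theorem~\ref{thm_tensor}(2,3) combines these ideas with
Pfeiffer's device of exchanging $\tilde V$ and $\tilde V^\ast$. Self-dual WHAs that
are not semisimple arise from small quantum groups~\cite{EtNi01}.

Beyond the finite case, Ph\`ung H\^o Hai~\cite{Hai08} reconstructed Hopf algebroids
from functors to bimodules and used this to realize rigid categories by
comodules. Szlach\'anyi~\cite{Sz09} developed this theory further and obtained an
invertible antipode from a pivotal structure. To our knowledge, no self-duality
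theorem was available in this generality. Row and column finite matrices are
familiar from $K$-theory~\cite{KaVi71}, and the isomorphisms between rings of such
matrices are studied in~\cite{HRS97}. The averaging argument in
Section~\ref{sect_equiv} is the usual one for coseparable corings~\cite{Br02}.

\subsection{Overview}

Section~\ref{sect_prelim} recalls Hopf algebroids, coends and finite duals. In
Section~\ref{sect_reconstruct}, we construct $H$ and determine its comodules.
Section~\ref{sect_selfdual} introduces the Fourier transform and the pairing. In
Section~\ref{sect_dualcat}, we determine the modules of $H$ and complete the
proofs of the three theorems. Section~\ref{sect_example} contains examples, and
the appendix fixes our conventions on duals.

\section{Preliminaries}
\label{sect_prelim}

Throughout, $k$ is a commutative ring, all algebras are unital $k$-algebras, and
all functors are $k$-linear. We take $\cC$ to be small and strict, with strict
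duals (Appendix~\ref{app}). We abbreviate $X\otimes Y$ by $XY$ and
$f\otimes\id_Y$ by $fY$. The left-dual $X^\ast$ and the right-dual $\rd X$ come
with morphisms
\begin{equation*}
\ev_X\colon X^\ast X\to\one,\quad \coev_X\colon\one\to XX^\ast,\quad
\bev_X\colon X\,\rd X\to\one,\quad \bcoev_X\colon\one\to\rd X\,X.
\end{equation*}
A \emph{pivotal structure} is a monoidal natural isomorphism
$\tau_X\colon X\to X^{\ast\ast}$. It satisfies
$(\tau_X)^\ast=\tau_{X^\ast}^{-1}$.

\subsection{Hopf algebroids}

\begin{definition}
A \emph{right bialgebroid} over an algebra $R$ is an algebra $H$ with
homomorphisms $s\colon R\to H$ and $t\colon R^\op\to H$ whose images commute,
together with an $R$-coring structure $(\Delta,\eps)$ on the bimodule
$r\cdot h\cdot r'=hs(r')t(r)$. Writing $\Delta(h)=h'\otimes h''\in H\otimes_RH$,
one requires that $s(r)h'\otimes h''=h'\otimes t(r)h''$, that $\Delta$ be
multiplicative and unital, that $\eps(1)=1$, and that
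$\eps(s(\eps(h))g)=\eps(hg)=\eps(t(\eps(h))g)$.
\end{definition}

Exchanging $s$ with $t$ and reversing $\Delta$ gives a right bialgebroid
$H_\cop$ over $R^\op$. An isomorphism of bialgebroids consists of isomorphisms of
the total and of the base algebras that preserve $s,t,\Delta,\eps$.

\begin{definition}
A \emph{Hopf algebroid with bijective antipode} is a right bialgebroid $H$ with
an algebra anti-automorphism $S$ such that $S\circ t=s$ and, for all $h\in H$,
\begin{align}
\label{eq_ant1}
S(h'')'\otimes h'\,S(h'')''&=S(h)\otimes1,\\
\label{eq_ant2}
h''\,S^{-1}(h')'\otimes S^{-1}(h')''&=1\otimes S^{-1}(h).
\end{align}
\end{definition}

This is~\cite[Definition~4.1]{BoSz04a} for the left bialgebroid $H^\op$ and the
map $S^{-1}$.

Let $\cB_R$ be the monoidal category of \emph{finite} $R$-bimodules, that is,
those that are finitely generated projective as left and as right modules. A
right $H$-module is an $R$-bimodule by $rxr'=x\act s(r')t(r)$. A right
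$H$-comodule $V$, with coaction $x\mapsto x_V\otimes x_H\in V\otimes_RH$, is an
$R$-bimodule with the left action $rx=x_V\,\eps(s(r)x_H)$. Both modules and
comodules form monoidal categories under $\otimes_R$, with the diagonal action
and coaction~\cite[Section~3]{Bo09}. The full subcategories $\cM_H$ and $\cM^H$
consist of the objects whose underlying bimodule is finite.

\subsection{Coends and finite duals}

Let $\mathcal A$ be an essentially small monoidal category and
$U\colon\mathcal A\to\cB_R$ be strong monoidal. We write $\Hom_R$ for maps of right
modules. The $k$-module
\begin{equation*}
\coend(\mathcal A,U)=\int^{X}\Hom_R(UX,R)\otimes_kUX
\end{equation*}
is generated by symbols $[\theta|v]_X$, bilinear in $\theta\in\Hom_R(UX,R)$ and
$v\in UX$, subject to $[\theta\circ Uf|v]_X=[\theta|Uf(v)]_Y$ for $f\colon X\to Y$.
Let $(e_j,e^j)$ be dual bases of the right module $UX$. The coend is a right
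bialgebroid~\cite{Hai08,Sz09} with
\begin{gather*}
[\theta|v]_X[\zeta|w]_Y=[\theta\ast\zeta|v\otimes w]_{XY},\qquad
(\theta\ast\zeta)(v\otimes w)=\zeta(\theta(v)w),\\
s(r)=[1|r]_\one,\qquad t(r)=[r|1]_\one,\qquad
\Delta[\theta|v]_X=\sum_j[\theta|e_j]_X\otimes[e^j|v]_X,\qquad
\eps[\theta|v]_X=\theta(v).
\end{gather*}
The coactions $v\mapsto\sum_je_j\otimes[e^j|v]_X$ lift $U$ to a strong monoidal
functor into its finite comodules.

\begin{definition}
The \emph{finite dual} of a right bialgebroid $H$ is
$H^\circ=\coend(\cM_H,U)_\cop$, where $U$ is the forgetful functor. The element
$[\theta|x]\in H^\circ$ determines the form $h\mapsto\theta(x\act h)$ in
$\Hom_R(H,R)$.
\end{definition}

This follows El Kaoutit and G\'omez-Torrecillas~\cite{ElGo16}, except that we
impose finiteness on both sides. If $R=k$ is a field, the co-opposite ensures that
$H^\circ$ is the usual Sweedler dual.

\section{Tannaka--Kre\v\i n reconstruction}
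\label{sect_reconstruct}

\subsection{Universal objects}

A \emph{family} $A=(A_i)_{i\in I}$ is a collection of objects of $\cC$ indexed by a
set. A morphism of families $f\colon A\to B$ is a matrix of morphisms
$f_{ji}\colon A_i\to B_j$ with finitely many non-zero entries in each row and in
each column. Let $\cF$ be the idempotent completion of the category of families.
It is additive, and the families with one member form a full subcategory that we
identify with $\cC$. We write $\iota_i\colon A_i\to A$ and $\pi_i\colon A\to A_i$
for the obvious matrices. The $\pi_i$ are jointly monic.

The category $\cC$ acts on $\cF$ from both sides, member by member. The duality
extends by $A^\ast=(A_i^\ast)$ and $(f^\ast)_{ij}=(f_{ji})^\ast$, and
$(XAY)^\ast=Y^\ast A^\ast X^\ast$.

\begin{definition}
\label{def_universal}
A \emph{universal object} for $\cC$ is a family $T$, together with an isomorphism
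$\varphi\colon T\to T^\ast$, of one of the following two types.
\begin{enumerate}
\item[(L)] Every object of $\cC$ occurs exactly $\kappa$ times in
$T=(T_i)_{i\in I}$. Here $\kappa$ is an infinite cardinal of countable cofinality
that is at least the cardinality of the set of morphisms of $\cC$.
\item[(F)] $\cC$ is a finite tensor category, and $T\in\cC$ is a projective
generator.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem_universal}
Every rigid category has a universal object of type (L), and every finite tensor
category has one of type (F). If $T$ is universal and $X,Y\in\cC$, then $XTY$ is a
retract of a finite sum of copies of $T$.
\end{lemma}

\begin{proof}
There are arbitrarily large cardinals of countable cofinality. For $T$ as in (L),
a bijection of index sets gives an isomorphism $T\cong T^\ast$. Similarly, an
injection of index sets exhibits every family with at most $\kappa$ members as a
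retract of $T$. For (F), take the sum of the indecomposable projectives, one from
each isomorphism class, and use Lemma~\ref{lem_proj}.
\end{proof}

From now on, we fix a universal object $(T,\varphi)$ and put $R=\End(T)$. For
$f\colon XTY\to X'TY'$, with the objects $X,Y,X',Y'$ regarded as part of the data,
we define
\begin{equation*}
f^\sh=(Y^\ast\varphi^{-1}X^\ast)\circ f^\ast\circ(Y'^\ast\varphi X'^\ast)\colon\
Y'^\ast TX'^\ast\to Y^\ast TX^\ast.
\end{equation*}
The map $f\mapsto f^\sh$ is a linear bijection. For objects $Z,Z'$ and morphisms
$a,b$ of $\cC$,
\begin{equation}
\label{eq_sharp}
(f\circ g)^\sh=g^\sh\circ f^\sh,\qquad
(ZfZ')^\sh=Z'^\ast f^\sh Z^\ast,\qquad
(aTb)^\sh=b^\ast Ta^\ast.
\end{equation}
In particular, $\sigma(r)=r^\sh$ is an anti-automorphism of $R$. We also need the
mutually inverse bijections between $\Hom(TX,T)$ and $\Hom(T,TX^\ast)$ given by
bending a strand. We denote both by $\flat$:
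\begin{equation*}
\theta^\flat=(\theta X^\ast)\circ(T\coev_X)\ \text{ for }\theta\colon TX\to T,\qquad
v^\flat=(T\bev_X)\circ(v\,\rd X)\ \text{ for }v\colon T\to TX.
\end{equation*}

\subsection{The long forgetful functor}

\begin{definition}
The \emph{long forgetful functor} and its mirror image are
\begin{equation*}
\omega(X)=\Hom(T,TX),\qquad\hat\omega(Y)=\Hom(T,YT),
\end{equation*}
with the bimodule structures $rvr'=(rX)\circ v\circ r'$ and
$rwr'=(Yr)\circ w\circ r'$.
\end{definition}

For type (L), let $\cN\subseteq\cF$ be the full subcategory of retracts of $T$. For
type (F), let $\cN=\cC$. In both cases, $\cN$ contains $\cC$ and is stable under
the two actions. The functor $\Gamma=\Hom(T,-)$ is an equivalence from $\cN$ to the
finitely generated projective right $R$-modules for type (L), and to the
finite-dimensional ones for type (F).

\begin{proposition}
\label{prop_long}
For $A\in\cN$, the maps
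\begin{equation}
\label{eq_gamma}
\begin{aligned}
\Gamma(A)\otimes_R\omega(X)&\to\Gamma(AX),& a\otimes v&\mapsto(aX)\circ v,\\
\Gamma(A)\otimes_R\hat\omega(Y)&\to\Gamma(YA),& a\otimes w&\mapsto(Ya)\circ w
\end{aligned}
\end{equation}
are bijective. They make $\omega\colon\cC\to\cB_R$ and
$\hat\omega\colon\cC^\rev\to\cB_R$ strong monoidal functors.
\end{proposition}

\begin{proof}
The maps are bijective for $A=T$. Both sides are additive in $A$, and for type (F)
they are right exact, so the maps are always bijective. The cases $A=TZ$ and
$A=ZT$, $Z\in\cC$, give the monoidal structures, which are visibly associative and
unital. By Lemma~\ref{lem_universal}, $\omega(X)$ and $\hat\omega(Y)$ are finitely
generated projective right modules. The same lemma applies to the left modules
$\omega(X)\cong\Hom(T\,\rd X,T)$ and $\hat\omega(Y)\cong\Hom(Y^\ast T,T)$.
\end{proof}

Put $H=\coend(\cC,\omega)$. Since $\Hom_R(\omega X,R)=\Hom(TX,T)$, it is generated
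by the $[\theta|v]_X$ with $\theta\colon TX\to T$ and $v\colon T\to TX$. Dual bases
are characterized by $\sum_je_j\circ e^j=\id_{TX}$, and we have
\begin{equation}
\label{eq_product}
[\theta|v]_X[\zeta|w]_Y=[\zeta\circ(\theta Y)\,|\,(vY)\circ w]_{XY},\qquad
r\cdot[\theta|v]_X\cdot r'=[r\circ\theta\,|\,v\circ r']_X.
\end{equation}

\subsection{The antipode}

\begin{proposition}
\label{prop_antipode}
$H$ is a Hopf algebroid with the bijective antipode
\begin{equation*}
S[\theta|v]_X=[(v^{\sh\sh})^\flat\,|\,\theta^\flat]_{X^\ast}.
\end{equation*}
\end{proposition}

\begin{proof}
For a morphism $f$ of $\cC$, we have
$(\theta\circ Tf)^\flat=Tf^\ast\circ\theta^\flat$ and
$((Tf\circ v)^{\sh\sh})^\flat=(v^{\sh\sh})^\flat\circ Tf^\ast$, so $S$ is well
defined. Its inverse is $S^{-1}[\theta|v]_X=[v^\flat|\check\theta]_{\rd X}$, where
$\check\theta^{\sh\sh}=\theta^\flat$. Clearly $S\circ t=s$. Anti-multiplicativity
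follows from~\eqref{eq_sharp}, \eqref{eq_product} and
\begin{equation*}
(\zeta\circ(\theta Y))^\flat=(\zeta^\flat X^\ast)\circ\theta^\flat,\qquad
((vY)\circ w)^\flat=v^\flat\circ(w^\flat\,\rd X).
\end{equation*}

Let $h=[\theta|v]_X$, and let $(f_\ell,f^\ell)$ be dual bases of $\omega(X^\ast)$.
Then
\begin{equation*}
\sum_j[\theta|e_j]_X\,[f^\ell|(e^j)^\flat]_{X^\ast}
=[f^\ell\circ(\theta X^\ast)\,|\,T\coev_X]_{XX^\ast}=t(f^\ell\circ\theta^\flat).
\end{equation*}
The left-hand side of~\eqref{eq_ant1} is therefore
$\sum_\ell[(v^{\sh\sh})^\flat|f_\ell]\otimes t(f^\ell\circ\theta^\flat)=S(h)\otimes1$.
If instead $(f_\ell,f^\ell)$ are dual bases of $\omega(\rd X)$, then
\begin{equation*}
\sum_j[e^j|v]_X\,[e_j^\flat|f_\ell]_{\rd X}
=[T\bev_X\,|\,(v\,\rd X)\circ f_\ell]_{X\,\rd X}=s(v^\flat\circ f_\ell).
\end{equation*}
The left-hand side of~\eqref{eq_ant2} is therefore
$\sum_\ell s(v^\flat\circ f_\ell)\otimes[f^\ell|\check\theta]=1\otimes S^{-1}(h)$.
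\end{proof}

\subsection{Equivalence of categories}
\label{sect_equiv}

\begin{theorem}
\label{thm_comod}
The functor $\omega$ lifts to a monoidal equivalence $\cC\simeq\cM^H$. For type
(F), every finite-dimensional comodule is finite.
\end{theorem}

\begin{proof}
\emph{Type (L).} Choose $0\in I$ with $T_0=\one$. For $u\colon TY\to TX$, let
$E(u)\colon Y\to X$ be the entry $u_{00}$. Then
$E(Tg\circ u\circ Tf)=g\circ E(u)\circ f$ and $E(Tf)=f$. Hence
\begin{equation*}
\delta([\theta|v]_X\otimes[\zeta|w]_Y)=\theta\circ TE(v\circ\zeta)\circ w
\end{equation*}
defines a bimodule map $\delta\colon H\otimes_RH\to R$. It satisfies
\begin{equation}
\label{eq_coint}
\delta\circ\Delta=\eps,\qquad
h'\cdot\delta(h''\otimes g)=\delta(h\otimes g')\cdot g''.
\end{equation}
Indeed, the two sides of the second equation are
$[\theta|TE(v\circ\zeta)\circ w]_X$ and $[\theta\circ TE(v\circ\zeta)|w]_Y$. For a
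right $R$-linear map $u\colon V\to W$ between comodules, put
\begin{equation*}
\bar u(x)=u(x_V)_W\,\delta\bigl(u(x_V)_H\otimes x_H\bigr).
\end{equation*}
By~\eqref{eq_coint}, $\bar u$ is colinear, and $\bar u=u$ if $u$ is colinear.
Moreover, $\overline{p\circ u}=p\circ\bar u$ for colinear $p$.

An $R$-linear map $\omega X\to\omega Y$ is composition with some
$u\colon TX\to TY$. Inserting the coactions gives $\bar u=\omega(E(u))$. Thus
$\omega$ is full as a functor to comodules, and it is faithful because $E(Tf)=f$.

Now let $V\in\cM^H$ and $y\in V$, and write
$y_V\otimes y_H=\sum_nx_n\otimes[\theta_n|v_n]_{X_n}$. Define
$u_n\colon\omega(X_n)\to V$ by $u_n(v)=x_n\,(\theta_n\circ v)$. Then
$\bar u_n(v)=(x_n)_V\,\delta((x_n)_H\otimes[\theta_n|v])$, and so
$\sum_n\bar u_n(v_n)=y$ by coassociativity and $\delta\circ\Delta=\eps$. Since $V$ is
finitely generated, there is therefore a colinear surjection
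$p\colon\omega(X)\to V$ for some $X$. Since $V$ is projective, $p$ has an
$R$-linear section $q$, and $\bar q$ is a colinear section. Idempotents split in
$\cC$, so $V$ lies in the essential image of $\omega$.

\emph{Type (F).} Regard $\omega$ as a functor to finite-dimensional right
$R$-modules. Under the equivalence $\Gamma$, it is $X\mapsto TX$. It is thus exact
and has a right adjoint $G$. It is faithful because $\one$ is a quotient of a sum of
copies of $T$. We have $\Hom(X,GV)\cong V\otimes_R\Hom(TX,T)$, whence
\begin{equation*}
\omega(GV)\cong\int^X\Hom(X,GV)\otimes_k\omega(X)\cong V\otimes_RH.
\end{equation*}
The counit of the adjunction becomes $\id_V\otimes\eps$, and the unit corresponds to
$\sum_je_j\otimes e^j$. The comonad $\omega G$ is therefore the one defined by the
coring $H$. By Beck's theorem, an exact faithful left adjoint between abelian
categories is comonadic. Hence $\cC$ is equivalent to the category of all
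finite-dimensional comodules, and these are finite by
Proposition~\ref{prop_long}.
\end{proof}

\section{Self-duality}
\label{sect_selfdual}

\subsection{The Fourier transform}

Put $\hat H=\coend(\cC^\rev,\hat\omega)$. We write its generators as
$\{\zeta|w\}_Y$, with $\zeta\colon YT\to T$ and $w\colon T\to YT$. Its product is
\begin{equation*}
\{\zeta|w\}_Y\{\zeta'|w'\}_{Y'}=\{\zeta'\circ(Y'\zeta)\,|\,(Y'w)\circ w'\}_{Y'Y}.
\end{equation*}

\begin{proposition}
\label{prop_fourier}
The map $\Phi[\theta|v]_X=\{v^\sh|\theta^\sh\}_{X^\ast}$ is an isomorphism of
bialgebroids $H\to\hat H_\cop$, with the isomorphism $\sigma\colon R\to R^\op$ of
the base algebras.
\end{proposition}

\begin{proof}
By~\eqref{eq_sharp}, $\Phi$ matches the generators and relations of $H$ bijectively
with those of $\hat H$, and
\begin{equation*}
\Phi([\theta|v]_X[\zeta|w]_Y)
=\{w^\sh\circ(Y^\ast v^\sh)\,|\,(Y^\ast\theta^\sh)\circ\zeta^\sh\}_{Y^\ast X^\ast}
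=\Phi[\theta|v]_X\,\Phi[\zeta|w]_Y.
\end{equation*}
Also $\Phi\circ s=t\circ\sigma$, $\Phi\circ t=s\circ\sigma$ and
$\eps\circ\Phi=\sigma\circ\eps$. Finally, $((e^j)^\sh,e_j^\sh)$ are dual bases of
$\hat\omega(X^\ast)$, and so $\Delta\Phi(h)=\Phi(h'')\otimes\Phi(h')$.
\end{proof}

\begin{proposition}
\label{prop_action}
The formula
\begin{equation}
\label{eq_action}
w\act[\theta|v]_X=(Y\theta)\circ(wX)\circ v,\qquad w\in\hat\omega(Y),
\end{equation}
lifts $\hat\omega$ to a strong monoidal functor $\cC^\rev\to\cM_H$.
\end{proposition}

\begin{proof}
The formula respects the relations of $H$ and is natural in $Y$.
By~\eqref{eq_product}, it defines a right action, and
$w\act s(r')t(r)=(Yr)\circ w\circ r'$. For $w'\in\hat\omega(Y')$, the image of
$\sum_j(w\act[\theta|e_j])\otimes(w'\act[e^j|v])$ in $\hat\omega(Y'Y)$ is
\begin{equation*}
\sum_j(Y'Y\theta)\circ(Y'wX)\circ(Y'e_j)\circ(Y'e^j)\circ(w'X)\circ v
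=\bigl((Y'w)\circ w'\bigr)\act[\theta|v].
\end{equation*}
Thus the monoidal structure of $\hat\omega$ is $H$-linear. For $Y=\one$, we obtain
the unit object $r\act h=\eps(s(r)h)$.
\end{proof}

\subsection{A pairing of $H$ with itself}

We pair $h$ with $g$ by evaluating the matrix coefficient $\Phi(g)$ on $h$. For
$h=[\theta|v]_X$ and $g=[\zeta|w]_Y$, this gives
\begin{equation}
\label{eq_pairing}
\langle h;g\rangle=w^\sh\circ(\zeta^\sh\act h)
=w^\sh\circ(Y^\ast\theta)\circ(\zeta^\sh X)\circ v\in R.
\end{equation}
Let $N\colon H\to H$ be the bijection
$N[\zeta|w]_Y=[\zeta^{\sh\sh}|w^{\sh\sh}]_{Y^{\ast\ast}}$.

\begin{proposition}
For all $r\in R$ and all elements of $H$,
\begin{gather}
\label{eq_p1}
\langle h\cdot r;g\rangle=\langle h;g\rangle r,\qquad
\langle h;g\cdot r\rangle=\sigma(r)\langle h;g\rangle,\qquad
\langle h;1\rangle=\eps(h),\qquad\langle1;g\rangle=\sigma\eps(g),\\
\label{eq_p2}
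\langle h;g_1g_2\rangle=\bigl\langle\langle h';g_1\rangle\cdot h'';g_2\bigr\rangle,\qquad
\langle h_1h_2;g\rangle=\bigl\langle h_2;(\sigma^{-1}\langle h_1;g'\rangle)\cdot g''\bigr\rangle,\\
\label{eq_p3}
\sigma\langle h;g\rangle=\langle Ng;h\rangle.
\end{gather}
\end{proposition}

\begin{proof}
Equations~\eqref{eq_p1} can be read off~\eqref{eq_pairing}, and~\eqref{eq_p3} is the
result of applying $\sh$ to it. For $h=[\theta|v]_X$ and $g_1=[\zeta|w]_Y$, both
sides of the first equation of~\eqref{eq_p2} equal
$\langle[\theta_1|v]_X;g_2\rangle$, where
\begin{equation*}
\theta_1=w^\sh\circ(Y^\ast\theta)\circ(\zeta^\sh X)
=\sum_j\langle[\theta|e_j];g_1\rangle\circ e^j.
\end{equation*}
For $g=[\zeta|w]_Y$, both sides of the second equal
$\langle h_2;[\zeta_1|w]_Y\rangle$, where
\begin{equation*}
\zeta_1^\sh=\zeta^\sh\act h_1=\sum_\ell(f^\ell)^\sh\circ\langle h_1;[\zeta|f_\ell]\rangle
\end{equation*}
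and $(f_\ell,f^\ell)$ are dual bases of $\omega(Y)$.
\end{proof}

\begin{theorem}
\label{thm_nondeg}
If $\cC$ is a tensor category, the pairing is non-degenerate in each argument.
\end{theorem}

\begin{proof}
By~\eqref{eq_p3}, it suffices to treat the first argument. Suppose that
$\langle h;H\rangle=0$. As $\Phi$ is surjective and $YT$ is a retract of a sum of
copies of $T$, this means that $w\act h=0$ for all $Y$ and all
$w\in\hat\omega(Y)$. Using direct sums in $\cC$, we can write $h=[\theta|v]_X$ with a
single $X$. The entries $v_{ji}\colon T_i\to T_jX$ and
$\theta_{m\ell}\colon T_\ell X\to T_m$ correspond by adjunction to morphisms
\begin{equation*}
\tilde v_{ji}\colon T_j^\ast T_i\to X,\qquad
\tilde\theta_{m\ell}\colon X\to\rd T_\ell\,T_m.
\end{equation*}
Given $j$ and $\ell$, let $Y=T_j\,\rd T_\ell$, and let $w\colon T\to YT$ be the
matrix whose only non-zero entry is $w_{\ell j}=T_j\bcoev_{T_\ell}$. Then
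$(w\act h)_{mi}=(T_j\tilde\theta_{m\ell})\circ v_{ji}$, which corresponds by
adjunction to $\tilde\theta_{m\ell}\circ\tilde v_{ji}$. Hence all these composites
vanish.

Since $X$ has finite length, the kernels of the $\tilde\theta_{m\ell}$ have an
intersection $f\colon X_0\to X$. Then $\theta\circ Tf=0$, and every
$\tilde v_{ji}$ factors uniquely through $f$. Zero entries of $v$ give zero
factors, so the factors form a row and column finite matrix
$v_0\colon T\to TX_0$ with $v=Tf\circ v_0$. Therefore
$h=[\theta\circ Tf|v_0]_{X_0}=0$.
\end{proof}

\section{Self-duality of rigid categories}
\label{sect_dualcat}

\subsection{The dual category}

\begin{definition}[see~\cite{Ma91}]
An object of the \emph{dual of $\cC$ over $\omega$} is a bimodule $B\in\cB_R$ with
natural bimodule isomorphisms
$c_X\colon B\otimes_R\omega X\to\omega X\otimes_RB$ such that $c_\one=\id$ and
$c_{XY}=(\id\otimes c_Y)\circ(c_X\otimes\id)$. Morphisms are bimodule maps that
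commute with the $c_X$. The tensor product of $(B,c)$ and $(B',c')$ is
$B\otimes_RB'$ with $(c_X\otimes\id)\circ(\id\otimes c'_X)$.
\end{definition}

The following correspondence is standard; compare~\cite{Ma91,Sc00}.

\begin{proposition}
\label{prop_majid}
For any $R$-bimodule $B$, the right $H$-actions that induce its bimodule structure
correspond bijectively to the families $(c_X)$ as above. This gives an isomorphism
of monoidal categories between $\cM_H$ and the dual of $\cC$ over $\omega$.
\end{proposition}

\begin{proof}
The correspondence is given by the mutually inverse formulas
\begin{equation*}
c_X(x\otimes v)=\sum_je_j\otimes(x\act[e^j|v]_X),\qquad
x\act[\theta|v]_X=(\theta\otimes\id_B)\,c_X(x\otimes v).
\end{equation*}
The relations of $H$ translate into the naturality of $c$, associativity into the
formula for $c_{XY}$, and the actions of $s(R)$ and $t(R)$ into $c_\one=\id$ and the
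bimodule property. The diagonal action translates into the tensor product above.
Invertibility of $c_X$ is automatic. Its inverse is
\begin{equation*}
(\omega(\bev_X)\otimes\id\otimes\id)\circ(\id\otimes c_{\rd X}\otimes\id)
\circ(\id\otimes\id\otimes\omega(\bcoev_X)),
\end{equation*}
by the naturality of $c$ with respect to $\bev_X$ and $\bcoev_X$.
\end{proof}

\subsection{A counting lemma}

For type (L), write $p_i=\iota_i\circ\pi_i\in R$. If $X\in\cC$, a morphism $X\to T$
or $T\to X$ has finitely many non-zero entries. Consequently,
\begin{equation}
\label{eq_card}
|\Hom(X,A)|\leq\kappa\quad\text{and}\quad|\Hom(A,X)|\leq\kappa
\qquad\text{for }X\in\cC,\ A\in\cN.
\end{equation}

\begin{lemma}
\label{lem_count}
Let $T$ be of type (L), and let $M$ be a right $R$-module of cardinality at most
$\kappa$. For every $x\in M$, we have $xp_i=0$ for all but finitely many $i$. The
analogous statement holds for left modules.
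\end{lemma}

\begin{proof}
Suppose that $xp_{i_n}\neq0$ for distinct indices $i_1,i_2,\ldots$. Choose pairwise
disjoint sets $J_n\subseteq I$ of cardinality $\kappa$ such that $T_j=T_{i_n}$ for
$j\in J_n$. For a sequence $\mathbf j=(j_n)\in\prod_nJ_n$, let
$r_{\mathbf j}\in R$ be the matrix with identity morphisms at the positions
$(i_n,j_n)$ and zeros elsewhere.

If $j$ is not among the $j_n$, then $r_{\mathbf j}p_j=0$. On the other hand,
$xr_{\mathbf j}p_{j_n}\neq0$, since multiplying this element by
$\iota_{j_n}\circ\pi_{i_n}$ gives $xp_{i_n}$. Thus $xr_{\mathbf j}$ determines
$\mathbf j$, and $|M|\geq\kappa^{\aleph_0}$. But $\kappa$ has countable cofinality,
and so $\kappa^{\aleph_0}>\kappa$ by K\"onig's theorem. For left modules, use the
transposed matrices.
\end{proof}

\subsection{The modules of $H$}

\begin{theorem}
\label{thm_dual}
The functor $\hat\omega\colon\cC^\rev\to\cM_H$ is a monoidal equivalence. For type
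(F), every finite-dimensional $H$-module is finite.
\end{theorem}

\begin{proof}
Let $B$ be a right $H$-module, assumed finite for type (L) and finite-dimensional
for type (F). The functor $-\otimes_RB$ preserves the essential image of $\Gamma$,
so there is a functor $F\colon\cN\to\cN$ with $\Gamma F\cong\Gamma(-)\otimes_RB$. In
particular, $\Gamma F(T)\cong B$, with $r\in R$ acting on the left by $F(r)$. By
Proposition~\ref{prop_majid} and~\eqref{eq_gamma}, the maps $c_X$ yield natural
isomorphisms
\begin{equation*}
\gamma_{A,X}\colon F(A)X\to F(AX),\qquad
\gamma_{A,\one}=\id,\qquad
\gamma_{A,ZX}=\gamma_{AZ,X}\circ(\gamma_{A,Z}X).
\end{equation*}
In other words, $F$ is a functor of right $\cC$-module categories. Bimodule maps
$B\to B'$ correspond to natural transformations $F\Rightarrow F'$, and the
$H$-linear ones correspond to those compatible with $\gamma$.

For $B=\hat\omega(Y)$, the isomorphisms~\eqref{eq_gamma} identify both the source
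and the target of $c_X$ with $\Hom(T,YTX)$, and by~\eqref{eq_action} they turn $c_X$
into the identity. So in this case $F(A)=YA$ and $\gamma=\id$.

\emph{Full faithfulness.} Let $\eta_A\colon YA\to Y'A$ be a natural transformation
compatible with $\gamma$. Then $\eta_X=\eta_\one X$ for $X\in\cC$. For a family $A$,
naturality gives $(Y'\pi_i)\circ\eta_A=(Y'\pi_i)\circ(\eta_\one A)$ for all $i$, and
so $\eta_A=\eta_\one A$. This extends to retracts. Hence $\eta$ comes from a unique
morphism $Y\to Y'$.

It remains to show that every $F$ as above is isomorphic, as a module functor, to
$A\mapsto YA$ for some $Y\in\cC$. For type (F), take $Y=F(\one)$ and the isomorphism
$\gamma_{\one,-}$. From now on, let $T$ be of type (L).

\emph{Step 1: $F(\one)$ is isomorphic to an object of $\cC$.} Since $B$ is finitely
generated as a left module, \eqref{eq_card} shows that
$\Gamma F(\one)\cong\Gamma(\one)\otimes_RB$ has cardinality at most $\kappa$. Choose
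$u\colon T\to F(\one)$ and $u'\colon F(\one)\to T$ with $u\circ u'=\id$. By
Lemma~\ref{lem_count}, $u\circ p_i=0$ for all $i$ outside a finite set $J$. The
matrix $u'\circ u$ then has non-zero columns only in $J$, and so
$u=\sum_{i\in J}u\circ p_i$. Thus $F(\one)$ is a retract of
$\bigoplus_{i\in J}T_i\in\cC$, and it is isomorphic to some $Y\in\cC$. We obtain
isomorphisms $\gamma_X\colon YX\to F(X)$, natural in $X\in\cC$, with
\begin{equation}
\label{eq_gammaX}
\gamma_{ZX}=\gamma_{Z,X}\circ(\gamma_ZX).
\end{equation}

\emph{Step 2: $F(T)\cong YT$.} Choose $a\colon T\to F(T)$ and $a'\colon F(T)\to T$
with $a\circ a'=\id$. For each $j\in I$, the sets $\Hom(T_j,F(T))$ and
$\Hom(F(T),T_j)$ are a left and a right $R$-module via $F$. By~\eqref{eq_card} and
Lemma~\ref{lem_count},
\begin{equation*}
F(\pi_i)\circ a\circ\iota_j=0\quad\text{and}\quad\pi_j\circ a'\circ F(\iota_i)=0
\qquad\text{for all but finitely many }i.
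\end{equation*}
The matrix $\tilde\alpha$ whose $i$-th row is
$\gamma_{T_i}^{-1}\circ F(\pi_i)\circ a$ is therefore column finite. It is row
finite because each row is a morphism of $\cF$. In the same way, the matrix
$\tilde\beta$ whose $i$-th column is $a'\circ F(\iota_i)\circ\gamma_{T_i}$ is row and
column finite. The morphisms $\alpha=\tilde\alpha\circ a'\colon F(T)\to YT$ and
$\beta=a\circ\tilde\beta\colon YT\to F(T)$ satisfy
\begin{equation}
\label{eq_alphabeta}
(Y\pi_i)\circ\alpha=\gamma_{T_i}^{-1}\circ F(\pi_i),\qquad
\beta\circ(Y\iota_i)=F(\iota_i)\circ\gamma_{T_i}.
\end{equation}
Comparing entries gives $\alpha\circ\beta=\id$. If $x\in\Gamma F(T)\cong B$ satisfies
$\alpha\circ x=0$, then $p_ix=0$ for all $i$ by~\eqref{eq_alphabeta}. As a left
module, $B$ embeds in some $R^n$, and a matrix with vanishing rows is zero. Hence
$x=0$. So $\Gamma(\alpha)$ is bijective, and $\alpha$ is an isomorphism.

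\emph{Step 3: $\alpha$ extends to an isomorphism of module functors.} We claim that
for every $A\in\cN$, there is a unique $\alpha_A\colon F(A)\to YA$ such that
\begin{equation}
\label{eq_char}
(Yu)\circ\alpha_A=\gamma_Z^{-1}\circ F(u)\qquad\text{for all }u\colon A\to Z,\ Z\in\cC.
\end{equation}
Uniqueness holds because the $Yu$ are jointly monic. For $A=T$, the morphism
$\alpha$ satisfies~\eqref{eq_char}, since each $u$ is a finite sum
$\sum_iu_i\circ\pi_i$. If $b\colon T\to A$ has a section $b'$, we can take
$\alpha_A=(Yb)\circ\alpha\circ F(b')$. It follows from~\eqref{eq_char} that
$\alpha_A$ is natural in $A$. It is invertible for $A=T$ and hence for all $A$.
Finally, \eqref{eq_char}, the naturality of $\gamma_{A,X}$ and~\eqref{eq_gammaX} give
\begin{equation*}
(YuX)\circ\alpha_{AX}\circ\gamma_{A,X}
=\gamma_{ZX}^{-1}\circ\gamma_{Z,X}\circ(F(u)X)
=(\gamma_Z^{-1}\circ F(u))X
=(YuX)\circ(\alpha_AX).
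\end{equation*}
The $YuX$ are jointly monic, so $\alpha_{AX}\circ\gamma_{A,X}=\alpha_AX$. Therefore
$B\cong\hat\omega(Y)$ as $H$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose a universal object by Lemma~\ref{lem_universal}. By
Proposition~\ref{prop_antipode}, $H$ is a Hopf algebroid. Part (1) is
Theorem~\ref{thm_comod}, and part (3) is Proposition~\ref{prop_majid} together with
Theorem~\ref{thm_dual}. The equivalence of Theorem~\ref{thm_dual} commutes with the
monoidal functors to $\cB_R$, and so it identifies $\coend(\cM_H,U)$ with $\hat H$.
By Proposition~\ref{prop_fourier}, $H\cong\hat H_\cop\cong H^\circ$. This isomorphism
sends $g$ to an element whose associated form is $\langle-;g\rangle$.
\end{proof}

\begin{remark}
\label{rem_rev}
If $\cC$ is braided, then $\cC^\rev\simeq\cC$. In general, this is false. For
example, let $\cC$ be the spherical category of $\mathbb Z/3$-graded complex vector
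spaces with a non-trivial associator class in
$H^3(\mathbb Z/3,\mathbb C^\times)$. Reversing the tensor product inverts this
class, whereas the automorphisms of $\mathbb Z/3$ fix it. Corollary~1.3
of~\cite{Pf09} therefore also has to be read with the reversed tensor product on
the dual. The reason is that the action of the dual WHA on a right comodule, used
in~\cite[Section~5.3]{Pf09}, is a left action.
\end{remark}

\subsection{Pivotal structure}

\begin{proof}[Proof of Theorem~\ref{thm_pivotal}]
Let $\tau$ be a pivotal structure, extended to families by diagonal matrices. If
$P$ is the family underlying a universal object, then $T=P\oplus P^\ast$ is a
universal object of the same type, with
\begin{equation*}
\varphi=\begin{pmatrix}0&\id_{P^\ast}\\ \tau_P&0\end{pmatrix}\colon
P\oplus P^\ast\to P^\ast\oplus P^{\ast\ast}.
\end{equation*}
From $(\tau_P)^\ast\circ\tau_{P^\ast}=\id$, we get $\varphi^\ast\circ\tau_T=\varphi$.
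For $w\colon T\to TY$, the definition of $\sh$ and the naturality and monoidality of
$\tau$ now give
\begin{equation*}
w^{\sh\sh}=(\tau_T^{-1}Y^{\ast\ast})\circ w^{\ast\ast}\circ\tau_T=(T\tau_Y)\circ w.
\end{equation*}
Likewise, $\zeta^{\sh\sh}=\zeta\circ(T\tau_Y^{-1})$ for $\zeta\colon TY\to T$. Hence
$N=\id_H$, and the pairing is Hermitian by~\eqref{eq_p3}.

Conversely, suppose that the pairing is Hermitian for some universal object.
By~\eqref{eq_p3}, $\langle Ng;h\rangle=\langle g;h\rangle$ for all $g$ and $h$. Since
$\Phi$ is surjective, $g$ and $Ng$ act in the same way on every $\hat\omega(Y)$.
By~\eqref{eq_sharp} and~\eqref{eq_action},
\begin{equation*}
(w\act g)^{\sh\sh}=w^{\sh\sh}\act Ng=w^{\sh\sh}\act g.
\end{equation*}
Thus $w\mapsto w^{\sh\sh}$ is an isomorphism of $H$-modules
$\hat\omega(Y)\to\hat\omega(Y^{\ast\ast})$. It is natural and monoidal
by~\eqref{eq_sharp}. By Theorem~\ref{thm_dual}, it comes from a monoidal natural
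isomorphism $Y\to Y^{\ast\ast}$.
\end{proof}

\subsection{The finite case}

We use the following results of Schauenburg~\cite[Theorems~5.5 and~6.1 and
Section~7]{Sc03}, rewritten for right bialgebroids. Suppose that $k$ is a field, and
that $\psi\colon R\to k$ and $\sum_ax_a\otimes y_a\in R\otimes R$ satisfy
\begin{equation}
\label{eq_frob}
\sum_a\psi(rx_a)y_a=r=\sum_ax_a\psi(y_ar),\qquad\sum_ax_ay_a=1.
\end{equation}
Then every bialgebroid $H$ over $R$ is a weak bialgebra with comultiplication and
counit
\begin{equation}
\label{eq_weak}
h\mapsto\sum_a(h'\cdot x_a)\otimes(y_a\cdot h''),\qquad h\mapsto\psi(\eps(h)),
\end{equation}
and with the same monoidal categories of modules and comodules. The weak bialgebra
$H^\op$ is a WHA if and only if the left bialgebroid $H^\op$ is a $\times_R$-Hopf
algebra. This is the case for Hopf algebroids~\cite[Section~4]{BoSz04a}. If $H$ is
finite-dimensional, the antipode of this WHA is bijective~\cite{BNS99}, and so $H$ is
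a WHA as well.

\begin{proof}[Proof of Theorem~\ref{thm_tensor}]
Part (1) is Theorem~\ref{thm_nondeg}.

(2) Take $T$ of type (F). The claims about modules and comodules are contained in
Theorems~\ref{thm_comod} and~\ref{thm_dual}. As a right $R$-module,
\begin{equation*}
H\cong\int^X\Hom(X,\rd T\,T)\otimes_k\omega(X)\cong\Hom(T,T\,\rd T\,T).
\end{equation*}
So $H$ is finitely generated projective, and
$\Hom_R(H,R)\cong\Hom(T\,\rd T\,T,T)$. Since $\rd T\cong T\cong T^\ast$, both spaces
have the dimension of $\End(TT)$. The map $g\mapsto\langle-;g\rangle$ is injective by
(1), and hence it is a bijection $H\to\Hom_R(H,R)$.

(3) Let $T$ be the sum of the simple objects, and let $\psi(r)$ be the trace of left
multiplication by $r$ on $R$. Under either hypothesis, the symmetric form
$\psi(rr')$ is non-degenerate. Let $(x_a)$ and $(y_a)$ be dual bases for it. The
traces of left and of right multiplication by $r$ are $\psi(r\sum_ax_ay_a)$ and
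$\psi(r\sum_ay_ax_a)$, and $\sum_ax_a\otimes y_a$ is symmetric. Therefore
$\sum_ax_ay_a=1$, and the two traces agree. This gives~\eqref{eq_frob} and
$\psi\circ\sigma=\psi$. Thus $H$ is a WHA with the coalgebra
structure~\eqref{eq_weak}.

Put $(h;g)=\psi\langle h;g\rangle$. By~\eqref{eq_p1} and~\eqref{eq_frob},
\begin{equation*}
\sum_a(h\cdot x_a;g)\,y_a=\langle h;g\rangle,\qquad
\sum_a(h;g\cdot x_a)\,y_a=\sigma^{-1}\langle h;g\rangle.
\end{equation*}
Applying $\psi$ to~\eqref{eq_p2} now yields
\begin{equation*}
(h;g_1g_2)=\sum_a(h'\cdot x_a;g_1)(y_a\cdot h'';g_2),\qquad
(h_1h_2;g)=\sum_a(h_1;g'\cdot x_a)(h_2;y_a\cdot g''),
\end{equation*}
and we also have $(h;1)=\psi\eps(h)=(1;h)$. The form $(-;-)$ determines
$\langle-;-\rangle$, so it is non-degenerate by (1). Hence $g\mapsto(-;g)$ is an
isomorphism of weak bialgebras from $H$ to its dual. It preserves the antipode
because the antipode of a WHA is unique.
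\end{proof}

If $\cC$ in (3) is pivotal and the characteristic is not $2$, the same proof applies
to the universal object $P\oplus P^\ast$ of the previous subsection, with $P$ the sum
of the simple objects. The resulting pairing of WHAs is then symmetric.

\section{Examples}
\label{sect_example}

\begin{example}
Let $\cC$ be the category of finite-dimensional vector spaces over a field, with $T$
of type (L). Then $R$ is the algebra of row and column finite $\kappa\times\kappa$
matrices, and $H=R^\op\otimes R$. Theorem~\ref{thm_dual} says that every finite
$R$-bimodule is isomorphic to some $R^n$. Finiteness on one side would not suffice:
$\Hom(T,A\otimes T)$, for an infinite family $A$ of at most $\kappa$ lines, is free of
rank one as a right module and is not of this form.
\end{example}

\begin{example}
Let $\cC$ be the category of finite-dimensional modules of an $n$-dimensional Hopf
algebra. The regular module $T$ is universal of type (F), and $TT\cong T^{\oplus n}$.
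Hence $\cC$ is the comodule category of a self-dual Hopf algebroid of dimension $n^3$
over a base of dimension $n$.
\end{example}

\begin{example}
The fusion category of rank $48$ constructed in~\cite{LiZh26} has no pivotal
structure. It is the comodule category of a self-dual WHA by
Theorem~\ref{thm_tensor}(3). By Theorem~\ref{thm_pivotal}, the
pairing~\eqref{eq_pairing} is not Hermitian for any choice of universal object.
\end{example}

Finally, we show that Hopf algebroids cannot be replaced by WHAs in
Theorem~\ref{thm_tensor}(2), even if $\cC$ is symmetric and comes from a Hopf
algebra.

\begin{proposition}
\label{prop_nowha}
Let $k$ be algebraically closed of characteristic $p$, and let $G$ be a finite group
whose order is divisible by $p$. If $W$ is a finite-dimensional WHA with
$\cM^W\simeq\Rep(G)$ as monoidal categories, then $W$ is not isomorphic to its dual.
\end{proposition}

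\begin{proof}
The dual of $W$ is not semisimple, so it suffices to show that $W$ is semisimple. The
modules of the separable base algebra of $W$ form a semisimple module category over
$\Rep(G)$. Its module endofunctors are the $W$-modules, as in
Proposition~\ref{prop_majid}; see also~\cite{Os03,Sc00}. A semisimple module category
is exact, so by~\cite[Section~3]{EtOs04} it is the category of modules over an
algebra $A$ in $\Rep(G)$, and its module endofunctors are the $A$-bimodules in
$\Rep(G)$. We may choose sides so that these two categories are the module
categories of $A\rtimes G$ and of $(A\otimes A^\op)\rtimes G$.

For a finite-dimensional $G$-algebra $D$, the algebra $D\rtimes G$ is semisimple if
and only if $D$ is semisimple and the stabilizer of each simple factor of $D$ has
order prime to $p$. Indeed, the radical of $D$ generates a nilpotent ideal of
$D\rtimes G$. If $D$ is semisimple, then $D\rtimes G$ is Morita equivalent to a
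product of twisted group algebras of the stabilizers. Such an algebra is semisimple
precisely if the group has order prime to $p$, because the cocycle is trivial on a
Sylow $p$-subgroup.

The criterion holds for $D=A$. It then holds for $D=A\otimes A^\op$, whose
stabilizers are intersections of those of $A$. Hence $W$ is semisimple.
\end{proof}

\appendix
\section{Background on rigid categories}
\label{app}

Let $\cC$ be a rigid category. For each $X$ in a set of representatives of the
isomorphism classes of objects, choose objects $X^{(n)}$, $n\in\mathbb Z$, with
$X^{(0)}=X$, and choose evaluations and coevaluations that make $X^{(n+1)}$ a
left-dual of $X^{(n)}$. The finite words in the symbols $(X,n)$ are the objects of a
small strict monoidal category equivalent to $\cC$, whose morphisms are those between
the corresponding tensor products. The left-dual of a word is obtained by reversing
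it and raising each $n$ by one. Evaluations and coevaluations of words are composed
from those of their letters.

In this category, $(-)^\ast$ is a contravariant automorphism with inverse
$\rd{(-)}$, and we have $\one^\ast=\one$, $(f\otimes g)^\ast=g^\ast\otimes f^\ast$,
$\bev_X=\ev_{\rd X}$ and $\bcoev_X=\coev_{\rd X}$. All our statements are invariant
under monoidal equivalence, so we may assume that $\cC$ has this form.

\begin{lemma}[see~{\cite[Propositions~2.1 and~2.3]{EtOs04}}]
\label{lem_proj}
If $P$ is a projective object of a finite tensor category, then $XPY$ and $P^\ast$
are projective. In particular, $(-)^\ast$ permutes the isomorphism classes of
indecomposable projectives.
\end{lemma}

\begin{proof}
The usual argument works over any field and for any unit object. Tensoring with an
object has adjoints on both sides and is exact. So
$\Hom(XPY,-)\cong\Hom(P,\rd X(-)Y^\ast)$ is exact. Tensoring with $P$ therefore
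splits every short exact sequence, and $\Hom(P^\ast,-)\cong\Hom(\one,P(-))$ is exact.
There are finitely many classes of indecomposable projectives, and $(-)^\ast$ is
injective on them.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BaZh25} A.~Bai and Z.-H.~Zhang, On the representation categories of weak
Hopf algebras arising from Levin--Wen models, arXiv:2503.06731.

\bibitem{Bo09} G.~B\"ohm, Hopf algebroids, in: \emph{Handbook of Algebra}, Vol.~6,
Elsevier, 2009, 173--235.

\bibitem{BNS99} G.~B\"ohm, F.~Nill and K.~Szlach\'anyi, Weak Hopf algebras I.
Integral theory and $C^\ast$-structure, \emph{J. Algebra} 221 (1999), 385--438.

\bibitem{BoSz04a} G.~B\"ohm and K.~Szlach\'anyi, Hopf algebroids with bijective
antipodes: axioms, integrals and duals, \emph{J. Algebra} 274 (2004), 708--750.

\bibitem{BoSz04b} G.~B\"ohm and K.~Szlach\'anyi, Hopf algebroid symmetry of abstract
Frobenius extensions of depth 2, \emph{Comm. Algebra} 32 (2004), 4433--4464.

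\bibitem{BLV11} A.~Brugui\`eres, S.~Lack and A.~Virelizier, Hopf monads on monoidal
categories, \emph{Adv. Math.} 227 (2011), 745--800.

\bibitem{Br02} T.~Brzezi\'nski, The structure of corings, \emph{Algebr. Represent.
Theory} 5 (2002), 389--410.

\bibitem{ElGo16} L.~El Kaoutit and J.~G\'omez-Torrecillas, Finite dual of a
cocommutative Hopf algebroid. Application to linear differential matrix equations and
Picard--Vessiot theory, arXiv:1607.07633.

\bibitem{EtNi01} P.~Etingof and D.~Nikshych, Dynamical quantum groups at roots of 1,
\emph{Duke Math. J.} 108 (2001), 135--168.

\bibitem{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories,
\emph{Ann. of Math.} 162 (2005), 581--642.

\bibitem{EtOs04} P.~Etingof and V.~Ostrik, Finite tensor categories, \emph{Mosc.
Math. J.} 4 (2004), 627--654.

\bibitem{HRS97} J.~Haefner, A.~del R\'\i o and J.~J.~Sim\'on, Isomorphisms of row and
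column finite matrix rings, \emph{Proc. Amer. Math. Soc.} 125 (1997), 1651--1658.

\bibitem{Hai08} Ph\`ung H\^o Hai, Tannaka--Krein duality for Hopf algebroids,
\emph{Israel J. Math.} 167 (2008), 193--225.

\bibitem{Ha99} T.~Hayashi, A canonical Tannaka duality for finite semisimple tensor
categories, arXiv:math/9904073.

\bibitem{KaVi71} M.~Karoubi and O.~Villamayor, $K$-th\'eorie alg\'ebrique et
$K$-th\'eorie topologique I, \emph{Math. Scand.} 28 (1971), 265--307.

\bibitem{LiZh26} H.~Lin and H.~Zheng, Fusion categories without pivotal structures,
arXiv:2612.20629.

\bibitem{Ma91} S.~Majid, Representations, duals and quantum doubles of monoidal
categories, \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 26 (1991), 197--206.

\bibitem{Os03} V.~Ostrik, Module categories, weak Hopf algebras and modular
invariants, \emph{Transform. Groups} 8 (2003), 177--206.

\bibitem{Pf09} H.~Pfeiffer, Finitely semisimple spherical categories and modular
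categories are self-dual, \emph{Adv. Math.} 221 (2009), 1608--1652; arXiv:0806.2903.

\bibitem{Sc00} P.~Schauenburg, Duals and doubles of quantum groupoids
($\times_R$-Hopf algebras), \emph{Contemp. Math.} 267 (2000), 273--299.

\bibitem{Sc03} P.~Schauenburg, Weak Hopf algebras and quantum groupoids, \emph{Banach
Center Publ.} 61 (2003), 171--188.

\bibitem{Sz09} K.~Szlach\'anyi, Fiber functors, monoidal sites and Tannaka duality for
bialgebroids, arXiv:0907.1578.

\end{thebibliography}

\end{document}
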